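# Feasibility of device-independent QKD with SPDC and QD sources at weak Bell violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any pair of devices with Clauser-Horne-Shimony-Holt (CHSH) value $S>(40+6\sqrt2)/23\approx2.1081$ yields a positive asymptotic device-independent key rate against collective quantum attacks. No separate key measurement and no condition on an error rate are needed. For a depolarized Bell state the tolerable quantum bit error rate is 12.73%, compared with 7.1% for the standard protocol and 9.33% for its refined one-way version. The protocol uses two-way communication and keeps one party's measurement settings private. Such privacy is necessary for this result: when both parties announce their settings, we show that the CHSH threshold is exactly $(24-6\sqrt2)/7\approx2.2164$. We apply the results to spontaneous parametric down-conversion (SPDC) sources with multiphoton emission and to quantum dot (QD) sources with fine-structure splitting (FSS).

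## 1 Introduction

Device-independent quantum key distribution (DI-QKD) certifies a secret key through a Bell violation, without a model of the source or the detectors. Its main weakness is its sensitivity to noise. The standard protocol [1, 2] has the rate

$$r=1-h(Q)-h\Big(\tfrac12+\tfrac12\sqrt{S^2/4-1}\Big),\tag{1}$$

where $h$ is the binary entropy and $Q$ is the quantum bit error rate (QBER) of aligned measurements. A Bell state of visibility $p$ has $S=2\sqrt2p$ and $Q=(1-p)/2$, so (1) requires $Q\lesssim7.1\%$, or $S\gtrsim2.42$. Gumberidze and Usenko [3] evaluated (1) for realistic photon-pair sources. They found that an SPDC source gives no key, although it reaches $S\approx2.30$ with the binning of [4], and that a noisy QD source needs almost perfect detectors.

Noisy preprocessing [5], asymmetric CHSH inequalities [6] and random key bases [7] all improve the robustness. Combining preprocessing with random key bases gives $Q\approx9.33\%$, or $S\approx2.30$ [8, 9]. Two-way advantage distillation [10] reached 9.1% in [11], and its analysis was sharpened, with improved numerical tolerances, in [12–14]. For loss, random postselection with partially entangled states allows efficiencies of 68.5% [15, 16].

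All of these protocols make the measurement settings public. Farkas et al. [17] showed that such protocols fail for some nonlocal correlations, and asked what can be achieved when only one party announces them. A protocol of that kind was introduced by Acín, Gisin and Masanes [18]. It was studied, including added noise and advantage distillation, in [18, 19], but for individual attacks by a no-signalling eavesdropper whose side information is classical.

In this paper, we prove that such a protocol is secure against quantum side information for all $S>2.1081$. The main new tool is an inequality, linear in $S$, that limits Eve's sensitivity to the sum of Alice's and Bob's observables. We also determine the exact CHSH threshold for announced settings. We further show that no protocol with announced settings can reach our noise tolerance, either with two projective measurements per party or with the usual additional key measurements. As in [3, 11–14], we treat collective attacks in the asymptotic limit.

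Section 2 introduces the protocols, a security criterion and the source models. Section 3 derives the thresholds and applies them to the sources. Section 4 concludes. Two elementary inequalities are proved in the appendices.

## 2 Protocols and methods

In each round the devices act in the same way on a fresh copy of an unknown state of Alice, Bob and Eve, of arbitrary finite dimension. Eve may store her systems and process them jointly with the whole public transcript. As usual, the laboratories do not leak information, the parties have private randomness, and the public channel is authenticated.

### 2.1 Measurements and post-processing

Alice and Bob choose uniform settings $x,y\in\{0,1\}$ and obtain outcomes $a,b=\pm1$. By dilation we may describe the measurements by observables with $A_x^2=B_y^2=1$. A vanishing fraction of the rounds is disclosed to estimate

$$S=\sum_{x,y}(-1)^{xy}\langle A_xB_y\rangle .$$

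The *private protocol* has a signal strength $0<\delta<1/\sqrt2$ and a block length $n$. It processes the remaining rounds as follows.

1. Alice announces $x$. Bob keeps $y$ secret and computes $b'=(-1)^{xy}b$.
2. Alice draws $u=\pm1$ with probability $(1+\delta ua)/2$. Bob draws $w=\pm1$ with probability $(1+\sqrt2\,\delta wb')/2$.
3. For each block of $n$ rounds, Alice chooses a uniform $c=\pm1$ and announces $m_i=cu_i$. Bob publicly accepts the block if all the products $m_iw_i$ agree, and calls their common value $c'$.
4. They apply one-way error correction and privacy amplification to the accepted bits $c,c'$.

Given $x$, the bits $u,w$ are the outcomes of the measurement

$$\tfrac14(1+u\delta A_x)(1+w\delta G_x),\qquad G_x=\frac{B_0+(-1)^xB_1}{\sqrt2},\tag{2}$$

where $G_0^2+G_1^2=2$ and $\sum_x\langle A_xG_x\rangle=S/\sqrt2$.

In the *announced protocol*, Bob also announces $y$, and step 2 is replaced by $u=a$, $w=b'$. The error probability $\epsilon=\Pr(u\ne w)$ is fixed by $S$ in both cases:

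$$\epsilon_{\rm priv}=\frac12-\frac{\delta^2S}{4\sqrt2},\qquad \epsilon_{\rm ann}=\frac{4-S}{8}.\tag{3}$$

### 2.2 Secure key rates

Let $\omega_\pm$ be Eve's subnormalized single-round state, including the announced settings, on the event $u=w=\pm1$. Define

$$\Gamma=2\,\mathrm{Tr}\big(\sqrt{\omega_+}\sqrt{\omega_-}\big).$$

The criterion $\Gamma>\epsilon$ is due to [13, 14]. We derive it in a form that is uniform over attacks and does not assume unbiased outcomes.

**Lemma 1.** *Let $0<\epsilon<1/2$, $f=\Gamma/(1-\epsilon)>0$ and $g=\epsilon/(1-\epsilon)$. The key rate per round satisfies*

$$r\ge\frac{(1-\epsilon)^n}{n}\left[\frac{f^n}{4}e^{-\sqrt{2n(1/f-1)}}-(1+g^n)\,h\!\left(\frac{g^n}{1+g^n}\right)\right].\tag{4}$$

*The bound increases with $f$. If $\Gamma>\epsilon$, it is positive for large $n$.*

*Proof.* A block is accepted with probability $(1-\epsilon)^n(1+g^n)$. An accepted block has $c\neq c'$ with probability $\epsilon_n=g^n/(1+g^n)$. The Devetak–Winter rate [20] per accepted block is at least $H(c|E\,m)-h(\epsilon_n)$. Telling Eve whether $c=c'$ gives

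$$H(c|E\,m)\ge(1-\epsilon_n)\,H(c|E\,m,\,c=c').$$

Given $c=c'$, the bit $c$ is uniform and Eve holds $\tau_c^{\otimes n}$, where

$$\tau_c=\frac1{1-\epsilon}\sum_{m=\pm1}|m\rangle\langle m|\otimes\omega_{mc},\qquad \mathrm{Tr}\big(\sqrt{\tau_+}\sqrt{\tau_-}\big)=f .$$

Her conditional entropy is at least the min-entropy $-\log_2(1-P_e)\ge P_e$, where $P_e$ is her least error probability in guessing $c$.

We use the Nussbaum–Szkoła bound [21]: two equiprobable states with spectral decompositions $(p_i,|i\rangle)$ and $(p'_j,|j'\rangle)$ obey

$$P_e\ge\frac14\sum_{i,j}\min(p_i,p'_j)\,|\langle i|j'\rangle|^2 .$$

For a single copy of $\tau_\pm$, give the pair $(i,j)$ the probability $\sqrt{p_ip'_j}\,|\langle i|j'\rangle|^2/f$, and set $L=\ln(p_i/p'_j)$. For $n$ copies the bound becomes

$$P_e\ge\tfrac14f^n\,\mathbb E\,e^{-|L_1+\dots+L_n|/2},$$

with independent copies $L_i$ of $L$. Flipping $m$ exchanges $\tau_+$ and $\tau_-$, so $\mathbb EL=0$. Moreover,

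$$1+\tfrac18\mathbb EL^2\le\mathbb E\cosh(L/2)\le1/f .$$

Hence $\mathbb E|\sum_iL_i|\le\sqrt{8n(1/f-1)}$, and Jensen's inequality gives (4). The subtracted term in (4) is $O(ng^n)$, so the first term dominates when $f>g$. ∎

### 2.3 Reduction to two qubits

We adapt the reduction of [2] to $\Gamma$.

**Lemma 2.** *For either protocol, a lower bound on $\Gamma$ that is affine in $S$ holds for all attacks if it holds whenever Eve purifies a state*

$$\rho=\tfrac14\big(1+t_1\,\sigma_z\otimes\sigma_z+t_2\,\sigma_x\otimes\sigma_x-t_3\,\sigma_y\otimes\sigma_y\big),\qquad t_1,t_2\ge0,\tag{5}$$

*and the observables lie in the $(\sigma_z,\sigma_x)$ plane.*

*Proof.* The quantity $\Gamma$ cannot decrease under a channel on Eve's side [22], so giving her more information can only lower it. If she holds a classical label, both $\Gamma$ and $S$ are averages over that label.

By Jordan's lemma, each party's observables split into blocks of dimension at most two. A one-dimensional block can be embedded in a qubit with observables $\pm\sigma_z$. Measuring the block labels does not alter the joint state of the outcomes and Eve. We give her these labels and a purification of each resulting two-qubit state. In a suitable basis the observables are then real and traceless.

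Conjugating the state by $\sigma_y\otimes\sigma_y$ flips all outcomes and exchanges $\omega_+$ with $\omega_-$. Complex conjugation of the purified state conjugates $\omega_\pm$. Neither operation changes $S$ or $\Gamma$. We may therefore average over both operations, giving Eve first the label and then a purification of the average.

The averaged state is real and commutes with $\sigma_y\otimes\sigma_y$. Its Pauli expansion contains only $1$, $\sigma_y\otimes\sigma_y$ and the four products of $\sigma_z,\sigma_x$. Local unitaries that rotate or reflect the $(\sigma_z,\sigma_x)$ plane bring it to the form (5). ∎

The state (5) is diagonal in the Bell basis $\Phi^+,\Phi^-,\Psi^+,\Psi^-$, with eigenvalues $\lambda_0,\dots,\lambda_3$, and

$$t_1=1-2\lambda_2-2\lambda_3,\qquad t_2=1-2\lambda_1-2\lambda_3,\qquad t_3=t_1+t_2-1+4\lambda_3 .\tag{6}$$

Let $\alpha_x,\beta_y$ be the angles of $A_x,B_y$ from $\sigma_z$. Then $S=t_1C_1+t_2C_2$, where

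$$C_1=\sum_{x,y}(-1)^{xy}\cos\alpha_x\cos\beta_y,\qquad C_2=\sum_{x,y}(-1)^{xy}\sin\alpha_x\sin\beta_y .$$

The bound $t_1C_1+t_2C_2\le2\sqrt{t_1^2+t_2^2}$ of [23] is homogeneous and holds for all real $t_1,t_2$. Thus

$$C_1^2+C_2^2\le4 .\tag{7}$$

Each term $t_jC_j$ is at most 2, so $S>2$ forces $t_1,t_2,C_1,C_2>0$.

### 2.4 Sources of light and binning

The following models, taken from [3], only predict the value of $S$ for honest devices. They play no role in the security proof. Each analyser has two on/off detectors, transmitted (T) and reflected (R), with no-click operator $:\!e^{-\eta\hat a^\dagger\hat a-\nu}\!:$. Here $\eta$ is the efficiency and $\nu$ describes dark counts.

The SPDC source emits two equally squeezed two-mode vacua in the polarization-singlet configuration, with mean photon number $\bar n=\sinh^2\xi$ per mode. We use the binning of [4]: the outcome is $-1$ if T alone clicks, and $+1$ otherwise.

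The QD source emits $(|HH\rangle+e^{-i\phi}|VV\rangle)/\sqrt2$ with probability $p$, and white noise otherwise. The phase $\phi$ is caused by FSS. Events with no click or two clicks on one side receive a random outcome, unless stated otherwise.

## 3 Performance of protocols

### 3.1 Private settings

**Theorem 1.** *For every*

$$S>S_{\rm priv}=\frac{40+6\sqrt2}{23}\approx2.1081,$$

*there are $\delta$ and $n$, depending only on $S$, for which the private protocol has a positive key rate against all collective attacks. For a depolarized Bell state this covers every $Q\le12.73\%$.*

*Proof.* Set

$$k=(1-\delta)(1-\sqrt2\delta),\qquad \Lambda(S)=4+\sqrt2S-\frac{20\sqrt2}{3}(S-2).$$

We show that every attack obeys

$$\Gamma-\epsilon\ge\frac{\delta^2}{8}\left[2\sqrt2S-\frac{\Lambda(S)}{k}\right].\tag{8}$$

Since $2\sqrt2S-\Lambda(S)=\frac{23\sqrt2}{3}(S-S_{\rm priv})$, the right-hand side is positive for small $\delta$, and Lemma 1 then proves the theorem. By (3) and Lemma 2, it suffices to prove (8) for the states (5).

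*Step 1: Eve's response to a weak signal.* Fix $x$ and write

$$K_x=A_x+G_x,\qquad R_\pm=\sqrt\rho\,(1\pm\delta A_x)(1\pm\delta G_x)\sqrt\rho,\qquad D_x=\sqrt{R_+}-\sqrt{R_-}.$$

By (2), $\omega_\pm$ is the direct sum over $x$ of the transposes of $R_\pm/8$. Since $\mathrm{Tr}(\omega_++\omega_-)=1-\epsilon$,

$$\Gamma=1-\epsilon-\tfrac18\sum_x\mathrm{Tr}\,D_x^2 .\tag{9}$$

On operators supported on the support of $\rho$, define

$$\mathcal L(O)=\sqrt{R_+}\,O+O\sqrt{R_-},\qquad \mathcal L_0(O)=\sqrt\rho\,O+O\sqrt\rho .$$

Both maps are positive definite for the Hilbert–Schmidt inner product, and

$$\mathcal L(D_x)=R_+-R_-=2\delta\sqrt\rho\,K_x\sqrt\rho .$$

From $\|G_x\|\le\sqrt2$ we get $R_\pm\ge k\rho$. Operator monotonicity of the square root gives $\sqrt{R_\pm}\ge\sqrt{k\rho}$. Comparing the three terms of

$$\mathcal L^2(O)=R_+O+OR_-+2\sqrt{R_+}\,O\sqrt{R_-}$$

with those of $\mathcal L_0^2$ shows that $\mathcal L^2\ge k\mathcal L_0^2$. Hence $\mathcal L^{-2}\le\mathcal L_0^{-2}/k$. In the eigenbasis of $\rho$ this gives

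$$\sum_x\mathrm{Tr}\,D_x^2\le\frac{\delta^2}{k}I,\qquad I=\sum_x\sum_{i,j}\frac{4\lambda_i\lambda_j}{(\sqrt{\lambda_i}+\sqrt{\lambda_j})^2}\,|(K_x)_{ij}|^2,\tag{10}$$

where terms with $\lambda_i\lambda_j=0$ vanish. The quantity $I$ is a quantum Fisher information of Eve's state, in the Wigner–Yanase metric [24].

*Step 2: the Bell violation limits $I$.* We claim that $I\le\Lambda(S)$. Since $\sum_x\langle K_x^2\rangle=4+\sqrt2S$, we have

$$J:=4+\sqrt2S-I=\sum_x\sum_{i<j}W(\lambda_i,\lambda_j)\,|(K_x)_{ij}|^2,$$

where

$$W(a,b)=a+b-\frac{8ab}{(\sqrt a+\sqrt b)^2}.$$

The arithmetic–geometric mean inequality gives $W\ge0$. Thus $J\ge0$, which proves the claim for $S\le2$.

For $S>2$, keep only the terms $(i,j)=(0,1)$ and $(0,2)$. The matrix element between $\Phi^+$ and $\Phi^-$ is

$$(K_x)_{01}=\cos\alpha_x+\frac{\cos\beta_0+(-1)^x\cos\beta_1}{\sqrt2},$$

and $(K_x)_{02}$ is the same expression with sines. The inequality $(a+b)^2\ge4ab$ gives $\sum_x|(K_x)_{0j}|^2\ge2\sqrt2\,C_j$ for $j=1,2$. With $W_j=W(\lambda_0,\lambda_j)$, it follows that

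$$J\ge2\sqrt2\,(W_1C_1+W_2C_2).$$

Appendix 1 proves that every Bell-diagonal state satisfies

$$\big(t_1-\tfrac3{10}W_1\big)_+^2+\big(t_2-\tfrac3{10}W_2\big)_+^2\le1,\tag{11}$$

where $(\cdot)_+$ denotes the positive part. As $C_1,C_2>0$, the Cauchy–Schwarz inequality with (7) and (11) yields

$$S-\tfrac3{10}(W_1C_1+W_2C_2)\le2 .$$

Therefore $J\ge\frac{20\sqrt2}{3}(S-2)$, which is the claim. Inserting it in (9) and (10), and using (3), gives (8). ∎

### 3.2 Announced settings

**Theorem 2.** *Let $S_{\rm ann}=(24-6\sqrt2)/7\approx2.2164$.*

*(a) The announced protocol has a positive key rate against all collective attacks whenever $S>S_{\rm ann}$.*

*(b) For a depolarized Bell state, no protocol that announces both parties' settings yields a device-independent key, whatever its two-way processing, in any of these cases:*

1. *The optimal CHSH measurements are used and $S\le S_{\rm ann}$, that is, $Q\gtrsim10.82\%$.*
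2. *In addition to those measurements, one party has key measurements parallel to one or both of the other party's, and $Q\ge(3-\sqrt2)/14\approx11.33\%$.*
3. *Each party uses any two projective qubit measurements, and $Q\ge12.5\%$.*

*Proof of (a).* Appendix 2 proves that

$$\Gamma\ge\frac{4+3\sqrt2}{8}(S-2).\tag{12}$$

This exceeds $\epsilon=(4-S)/8$ exactly when $S>S_{\rm ann}$, so Lemma 1 applies.

*Proof of (b).* We use the convex-combination attack of [17]. It suffices to treat the largest visibility $p$ in each case, because Eve can lower it by mixing in random outcomes that she knows.

Let $S_1$ be the largest CHSH expression of the chosen measurements at unit visibility. If $pS_1\le2$, the correlations are local by Fine's theorem [25]. Otherwise Eve supplies the pure Bell state with probability

$$q=\frac{pS_1-2}{S_1-2}.$$

In the other rounds she uses deterministic strategies that reproduce the correlations at visibility $2/S_1$. She chooses their distribution to be invariant under flipping all outcomes.

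Fix a pair of settings, and label the outcomes so that its correlator at unit visibility is $\chi\ge0$. The quantum rounds contribute agreements with probability $q(1+\chi)/2$ and errors with probability $q(1-\chi)/2$. The total error probability is $(1-p\chi)/2$. Suppose that

$$q(1+\chi)\le1-p\chi .\tag{13}$$

Eve then erases her record on just enough deterministic errors that, pooled with the quantum rounds, errors and agreements are equally likely. Conditioned on her modified record, the outcomes are either fixed or independent and uniform. The intrinsic information, which upper-bounds every two-way key rate [26], is therefore zero.

In case 1, $S_1=2\sqrt2$ and $\chi=1/\sqrt2$, so (13) is equivalent to $S\le S_{\rm ann}$. The deterministic part is uniform over the eight strategies with $S=2$.

In case 2, $p=(4+\sqrt2)/7$, so $p=1-q$ and $S<S_{\rm ann}$. The CHSH pairs are covered by case 1. In a deterministic round, let each key measurement copy the other party's predetermined outcome for the parallel setting. In a quantum round, let it output a uniform bit known to Eve. Its correlator is then $p$ with the parallel setting and $0$ with the other setting, as required. Eve always knows its outcome, so these rounds carry no intrinsic information either. Related attacks on key measurements appear in [27].

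In case 3, $p=3/4$ and $q\le0.1465$, so (13) holds whenever $\chi\le0.95$. For a pair with $\chi>0.95$, write the correlators at unit visibility as scalar products of unit vectors. Relabel so that the pair is $(0,0)$ and

$$S_1=\mathbf a_0\cdot\mathbf b_0+\mathbf a_0\cdot\mathbf b_1+\mathbf a_1\cdot\mathbf b_0-\mathbf a_1\cdot\mathbf b_1 .$$

If $\mathbf a_0\cdot\mathbf b_0=-\chi$, then $S_1\le2.05$. If $\mathbf a_0\cdot\mathbf b_0=\chi$, then $|\mathbf a_0-\mathbf b_0|=\sqrt{2-2\chi}$, and $|\mathbf b_0-\mathbf b_1-\mathbf a_1|^2\ge0$ gives

$$S_1\le\chi+\sqrt{2-2\chi}+\tfrac32<2.77 .$$

Either way $q<1/8$, which implies (13). ∎

Parts (a) and (b1) show that $S_{\rm ann}$ is the exact CHSH threshold for announced settings. For $S_{\rm priv}<S\le S_{\rm ann}$, the same correlations give a key when Bob's settings are private and none when they are public.

The attack in case 1 also shows that little is lost in the proof of Theorem 1. In the private protocol, a quantum round has $\Gamma=(1+\delta^2)/2$. A deterministic round has

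$$\Gamma=\tfrac14\sum_x\sqrt{(1-\delta^2)(1-\delta^2G_x^2)}\le\frac{1-\delta^2}{2}.$$

Hence $\Gamma-\epsilon\le\frac{\delta^2}{2}(2q-1+p)$, and the criterion of Lemma 1 fails for every $\delta$ once $S\le(16+14\sqrt2)/17\approx2.1058$.

### 3.3 SPDC sources

Put $\zeta=1+\eta\bar n$ and $\Delta(s)=\zeta^2-s\,\eta^2\bar n(1+\bar n)$, where $s=\sin^2(\theta_A-\theta_B)$ for analyser angles $\theta_A,\theta_B$. The state is Gaussian, and its no-click probabilities, to all orders in the photon number, are as follows.

| Silent detectors | Probability |
|---|---|
| one | $e^{-\nu}/\zeta$ |
| both on one side | $e^{-2\nu}/\zeta^2$ |
| R on each side | $e^{-2\nu}/\Delta(s)$ |
| three | $e^{-3\nu}/[\zeta\Delta(1)]$ |
| all four | $e^{-4\nu}/\Delta(1)^2$ |

By inclusion and exclusion, the outcome $-1$ occurs on a given side with probability $P_1$, and on both sides with probability $P_2(s)$, where

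$$P_1=\frac{e^{-\nu}}{\zeta}-\frac{e^{-2\nu}}{\zeta^2},\qquad P_2(s)=\frac{e^{-2\nu}}{\Delta(s)}-\frac{2e^{-3\nu}}{\zeta\Delta(1)}+\frac{e^{-4\nu}}{\Delta(1)^2}.$$

The angles $\theta_A\in\{0,\pi/6\}$ and $\theta_B\in\{7\pi/12,5\pi/12\}$ give

$$S=2-8P_1+12P_2\Big(\tfrac{2+\sqrt3}{4}\Big)-4P_2\big(\tfrac12\big).\tag{14}$$

Take $\bar n=2/3$, that is, $\xi\approx0.75$. With ideal detectors, (14) gives $S\approx2.292$, above both thresholds. With $\eta=0.92$ and $\nu=10^{-3}$ it gives $S\approx2.118$, still above $S_{\rm priv}$.

The source and binning found inadequate in [3] therefore yield a key, without heralding or decoy states. SPDC sources with tuned, unequal squeezing and an extra key measurement were already known to do so, at lower efficiencies [5]. Here the equally squeezed source and its CHSH value suffice.

### 3.4 QD sources

With random binning, each analyser measures $\eta e^{-\nu}$ times the ideal observable. As in [3], the standard angles give

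$$S=2\sqrt2\,p\,\eta^2e^{-2\nu}\cos^2(\phi/2),\qquad Q=\tfrac12\big(1-p\,\eta^2e^{-2\nu}\big).$$

By Theorem 1, a key exists whenever

$$p\,\eta^2e^{-2\nu}\cos^2(\phi/2)>\frac{3+10\sqrt2}{23}\approx0.7453 .\tag{15}$$

The table lists the required efficiencies for the parameters of [3], with $\nu=10^{-3}$. The last column is rounded upwards.

| $p$ | $\phi$ | From (1) | From (15) |
|---|---|---|---|
| 1 | 0 | ≈ 92.7% | 86.5% |
| 1 | 0.25 | ≈ 93.1% | 87.1% |
| 0.9 | 0 | ≈ 97.7% | 91.1% |
| 0.9 | 0.25 | ≈ 98.2% | 91.9% |

For $\nu=0$, assigning $+1$ to every no-click event adds $2(1-\eta)^2$ to $S$. An ideal QD source then gives a key for $\eta\ge85.5\%$.

## 4 Conclusions and Outlook

A CHSH value above 2.1081 certifies a secret key against collective attacks, for any source and any detectors. The corresponding depolarizing tolerance is 12.73%. Protocols with announced settings cannot reach it in any of the measurement configurations of Theorem 2, and their exact CHSH threshold is $(24-6\sqrt2)/7$. For the models of [3], the SPDC source becomes usable, and the efficiency required for the noisy QD source with FSS falls from about 98% to 92%.

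These are feasibility thresholds. The certified rate (4) is extremely small, because weak signals require long blocks, which are rarely accepted. We do not lower the best loss thresholds obtained with tailored partially entangled states [15, 16]. Efficient codes and finite-size effects remain to be studied. So does security for devices with memory, for which the sampling method of [16] is a natural starting point. Our results also leave open whether another protocol with private settings can work at smaller CHSH values.

## Appendix 1: Proof of inequality (11)

Write $U_j=t_j-\frac3{10}W_j$. By symmetry, assume $\lambda_1\ge\lambda_2$, and put $\ell=\lambda_1-0.9\lambda_2\ge0$.

For $\theta\in[0,1]$,

$$\frac{ab}{(\sqrt a+\sqrt b)^2}\le\theta^3a+(1-\theta)^3b,$$

because the left-hand side is the minimum of the right-hand side, attained at $\theta=\sqrt b/(\sqrt a+\sqrt b)$. Using this in $W_1$, together with (6) and $\sum_i\lambda_i=1$, gives

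$$U_1\le1-\mu+\kappa\lambda_1-(2-\mu)(\lambda_2+\lambda_3),$$

where

$$\mu=\tfrac3{10}(1-8\theta^3),\qquad \kappa=\tfrac{12}5\big[(1-\theta)^3-\theta^3\big].$$

The same bound holds for $U_2$ with $\lambda_1$ and $\lambda_2$ exchanged. Choosing $\theta=1/7$ there gives

$$U_2\le0.707+1.505\lambda_2-1.706\lambda_1\le0.707-1.706\,\ell .$$

For $\theta\in[1/7,1/2]$ we have $0.9\kappa<2-\mu$, so $U_1\le1-\mu+\kappa\ell$. For fixed $\theta$, the resulting upper bound on $(U_1)_+^2+(U_2)_+^2$ is convex in $\ell$. It therefore suffices to evaluate it at the ends of each interval below. All coefficients and values are rounded upwards.

| Interval of $\ell$ | $\theta$ | Bound on $U_1$ | Left end | Right end |
|---|---|---|---|---|
| $[0,\ 0.05]$ | $1/7$ | $0.707+1.505\,\ell$ | 0.9997 | 0.9985 |
| $[0.05,\ 0.14]$ | $2/9$ | $0.727+1.103\,\ell$ | 0.9983 | 0.9961 |
| $[0.14,\ 0.30]$ | $1/3$ | $0.789+0.623\,\ell$ | 0.9870 | 0.9905 |
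| $[0.30,\ 0.42]$ | $3/7$ | $0.889+0.259\,\ell$ | 0.9727 | 0.9956 |

For $\ell\ge0.42$ we have $U_2<0$ and $U_1\le t_1\le1$. This proves (11). ∎

## Appendix 2: Proof of inequality (12)

By Lemma 2 it suffices to consider the states (5). Since $\Gamma\ge0$, we may assume $S>2$.

Fix $x,y$, and absorb the sign $(-1)^{xy}$ into Bob's angle by writing $\alpha=\alpha_x$ and $\beta=\beta_y+\pi xy$. Let $|{+}{+}\rangle$ and $|{-}{-}\rangle$ be the product eigenvectors for equal outcomes. Eve's two conditional states are pure. Their squared norms and their overlap are

$$\langle\pm\pm|\rho|\pm\pm\rangle=\frac{1+E_{xy}}4,\qquad |\langle{+}{+}|\rho|{-}{-}\rangle|=\frac{|N_{xy}|}{4},$$

where

$$E_{xy}=t_1\cos\alpha\cos\beta+t_2\sin\alpha\sin\beta,\qquad N_{xy}=t_1\sin\alpha\sin\beta+t_2\cos\alpha\cos\beta+t_3 .$$

The Cauchy–Schwarz inequality gives

$$\Gamma=\frac18\sum_{x,y}\frac{N_{xy}^2}{1+E_{xy}}\ge\frac{N^2}{8(S+4)},\qquad N=\sum_{x,y}N_{xy}=t_1C_2+t_2C_1+4t_3 .$$

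A term with $1+E_{xy}=0$ has $N_{xy}=0$ and is omitted. It remains to show that

$$N^2\ge(4+3\sqrt2)(S-2)(S+4).\tag{16}$$

By symmetry, assume $C_1\ge C_2$. Put $t=t_1+t_2-1$. Then $0<t\le1$ because $S>2$, and $t\le t_3$ by (6). Replacing $(t_1,t_2,t_3)$ by $(1,t,t)$ raises $S$ by $(1-t_1)(C_1-C_2)\ge0$. It does not raise $N$, which stays positive. So it suffices to prove (16) when

$$S=C_1+tC_2,\qquad N=t(S+4)+(1-t^2)C_2 .$$

Let $d=S-2$. By (7), $C_1\le2-C_2^2/4$, so $tC_2\ge d+C_2^2/4$. This gives first $C_2\ge d/t$ and then $C_2\ge d/t+d^2/(4t^3)$. Hence

$$N\ge6t+\frac dt+\frac{(1-t^2)d^2}{4t^3}.\tag{17}$$

Put $z=4/(S+2)\in[2\sqrt2-2,1)$. The bound $S^2\le4(1+t^2)$ reads $t^2\ge d/z$. In that range, the $t$-derivative of the right-hand side of (17) is at least $6-z-3z^2/4>0$. Evaluating (17) at $t^2=d/z$, and using $zd=4(1-z)$ and $z(S+4)=4+2z$, we obtain

$$\frac{N^2}{(S-2)(S+4)}\ge\frac{(5+2z+z^2/4)^2}{4+2z}.$$

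The right-hand side increases with $z$, since $(4+z)(2+z)>5+2z+z^2/4$. At $z=2\sqrt2-2$ it equals $4+3\sqrt2$. This proves (16), and hence (12). ∎
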